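\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\HOM}{\underline{Hom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Par}{Par}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}

\begin{document}

\title{Parabolic bundles and the stack of roots:\\ a proof by direct summands}
\author{Claude}
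\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Results}

Let $X$ be a scheme, $D$ an effective Cartier divisor on $X$, and $r\geq 1$ an
integer. The stack $\fX$ of $r$-th roots of $D$ carries a tautological line
bundle $\cN$. Twisting a vector bundle on $\fX$ by the powers of $\cN$ and
pushing forward to $X$ produces a parabolic bundle with weights in
$\frac1r\mathbb Z$. The main theorem of Borne's article \cite{B1} says that
this is an equivalence of tensor categories, when $X$ is noetherian and $r$ is
invertible on $X$.

We give a short proof of this result (Theorem~\ref{main}), which needs neither
of these two hypotheses. It rests on one observation. Locally on $X$, the
spectrum of the algebra $\cA=\cO\oplus\cN\oplus\dots\oplus\cN^{r-1}$ is an
affine scheme, so a vector bundle on it is a direct summand of a trivial one.
Pushing forward, we find that every vector bundle on $\fX$ is locally a direct
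summand of some $\cA^{\oplus m}$. Full faithfulness and the tensor property
can therefore be tested on the powers of $\cN$, where they are immediate.
Essential surjectivity comes down to choosing a basis adapted to a flag.

The proof starts from the definitions. Its tools are the relative spectrum of
an algebra, the projection formula, and gluing in the Zariski topology. It does
not use the fact that $\fX$ is algebraic.

We also prove the second result of \cite{B1}, the equality of the parabolic
degree with the degree on $\fX$ (Theorem~\ref{degree}). A computation of
determinants replaces the Riemann--Roch theorem for stacks.

\subsection{Origins}

The definition of parabolic bundles used here is due to Maruyama and Yokogawa
\cite{MY,Y}, and the stack of roots to Cadman \cite{C} and
Abramovich--Graber--Vistoli \cite{AGV}. The functor is Borne's, and is modelled
on a construction of Biswas \cite{Bi}.

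The proof in \cite{B1}, extended to several divisors in \cite{B2}, constructs
a quasi-inverse as a coend and computes both composites. It uses local
presentations of $\fX$ as a quotient, the splitting of equivariant bundles into
line bundles, and the local Picard group of $\fX$. The tensor property comes
from Day's convolution formula and Fubini's theorem for coends.

The simplest earlier approach that we know is that of Borne and Vistoli
\cite[Theorem~6.1]{BV}, summarized in \cite[\S 3.1]{DK}. They present the stack
as a quotient by a diagonalizable group, identify its quasi-coherent sheaves
with graded modules by descent, and translate graded modules into parabolic
sheaves. To deduce the theorem on bundles, one must then compare the two
notions of local freeness, in both directions. We keep the easy lemma that
underlies one of these directions (Lemma~\ref{flag}). The quotient
presentation, the descent theorem, the graded modules and the other direction
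are all replaced by Proposition~\ref{key} and its formal consequences. No group
action appears, and no inverse functor is constructed.

Our contribution is this shortcut; its ingredients have a history.
Lemmas~\ref{eval} and~\ref{flag} are classical and are stated in \cite{B1}, and
the conclusion of the second is the ``locally abelian'' condition of Iyer and
Simpson \cite{IS1}. Corollary~\ref{powers}, and the idea of testing a natural
map on the powers of $\cN$, also occur in \cite{B1}. The affine scheme above is
the usual chart of $\fX$ \cite{C}. The bundle $\cA$ is a generating sheaf in
the sense of Olsson and Starr \cite{OS}, and Nironi \cite{N} uses such sheaves
to study parabolic sheaves. Splitting a bundle off the direct image of its
pullback is a standard use of cyclic covers \cite[\S 3]{EV}. Finally, a formula
for the whole parabolic Chern character is given in \cite{IS2}. We do not rely
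on any of these results.

\subsection{Limits of this article}

The argument is specific to vector bundles. For quasi-coherent sheaves and for
general logarithmic structures one should turn to \cite{BV}, and for a closed
formula for the quasi-inverse to \cite{B1}. As in \cite{B1}, there is a single
divisor, which may be singular or non-reduced.

\section{Parabolic bundles: the Maruyama--Yokogawa definition}

We fix a scheme $X$, an effective Cartier divisor $D$ with ideal
$\cI=\cO_X(-D)$, and an integer $r\geq1$. A vector bundle is a locally free
sheaf of finite rank. We multiply all indices by $r$: our $\cE_l$ is the
$\cE_{l/r}$ of \cite{B1}.

\subsection{Weights with a given denominator}

\begin{defi}[\cite{Y,B1}]\label{par}
A \emph{parabolic sheaf} $\cE$ consists of $\cO_X$-modules $\cE_l$ for
$l\in\mathbb Z$, transition maps $\cE_{l+1}\to\cE_l$, and isomorphisms
$j:\cI\otimes\cE_l\to\cE_{l+r}$ commuting with the transition maps, such that
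\begin{equation}\label{axiom}
\cI\otimes\cE_l\xrightarrow{\ j\ }\cE_{l+r}\longrightarrow\cE_l
\quad\text{is the multiplication map.}
\end{equation}
Morphisms are families of linear maps commuting with the transition maps and
with $j$.

It is a \emph{parabolic bundle} if each $\cE_l$ is a vector bundle on $X$ and,
for $l\leq l'<l+r$, the cokernel of $\cE_{l'}\to\cE_l$ is a vector bundle on
$D$. Parabolic bundles form a category $\Par_{\frac1r}(X,D)$.
\end{defi}

Iterating $j$ or its inverse gives isomorphisms
$j^a:\cI^a\otimes\cE_l\to\cE_{l+ar}$ for $a\in\mathbb Z$. Hence a morphism that
is invertible in $r$ consecutive indices is invertible.

The shift is defined by $\cE[n]_l=\cE_{l+n}$. We write $\sHom(\cE,\cE')$ for
the sheaf on $X$ of parabolic morphisms. The internal Hom is the parabolic
sheaf with terms
$$\HOM(\cE,\cE')_l=\sHom(\cE,\cE'[l]),$$
whose structure maps are induced by those of $\cE'$. As in \cite{B1}, the
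tensor product is characterized by an isomorphism, natural in $\cE''$,
\begin{equation}\label{tensor}
\HOM(\cE\otimes\cE',\cE'')\simeq\HOM(\cE,\HOM(\cE',\cE'')).
\end{equation}
Thus local sections $x$ of $\cE_a$ and $y$ of $\cE'_b$ have a product
$x\otimes y$ in $(\cE\otimes\cE')_{a+b}$, and a morphism out of
$\cE\otimes\cE'$ is determined by its values on such products. We need not
assume that the tensor product of two parabolic bundles exists or is a
parabolic bundle, since the proof will show both.

\subsection{Standard bundles}

For $n\in\mathbb Z$, define $\cP(n)$ by
$$\cP(n)_l=\cI^{\lceil (l-n)/r\rceil},$$
with the inclusions as transition maps and multiplication as $j$. It is a
parabolic bundle, because each cokernel in Definition~\ref{par} is either zero
or of the form $\cI^a/\cI^{a+1}$. Its term $\cP(n)_n=\cO_X$ has a distinguished
section $1$.

\begin{lem}\label{eval}
For every parabolic sheaf $\cE$, evaluation at $1$ is an isomorphism
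$\sHom(\cP(n),\cE)\to\cE_n$.
\end{lem}

\begin{proof}
After a shift we may take $n=0$. Let $e$ be a local section of $\cE_0$. In
index $l=ar-b$, with $0\leq b<r$, a morphism sending $1$ to $e$ must be
$$\cI^a\xrightarrow{\ 1\otimes e\ }\cI^a\otimes\cE_0
\xrightarrow{\ j^a\ }\cE_{ar}\longrightarrow\cE_l .$$
Conversely, these maps commute with $j$, and with the transition maps between
indices having the same $a$. By \eqref{axiom} they also commute with the
remaining transition maps, from index $ar+1$ to index $ar$.
\end{proof}

\begin{lem}\label{flag}
A parabolic bundle $\cE$ has injective transition maps, and is Zariski locally
isomorphic to a finite direct sum of bundles $\cP(n)$.
\end{lem}

\begin{proof}
By \eqref{axiom}, any composite of $r$ consecutive transition maps is
injective, so each transition map is injective. We obtain a chain
$$\cI\cE_0=\cE_r\subset\dots\subset\cE_1\subset\cE_0$$
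in which all the quotients $\cE_0/\cE_l$ are vector bundles on $D$. In other
words, the $\cE_l/\cE_r$ form a flag of subbundles of $\cE_0|_D$. Near a point
of $D$, choose a basis adapted to this flag and lift it to $\cE_0$. The lifts
$e_i$ form a basis near that point, since their determinant does not vanish
there. By construction there are integers $0\leq w_i<r$ such that
$$\cE_l=\bigoplus_{w_i\geq l}\cO_Xe_i\ \oplus\ \bigoplus_{w_i<l}\cI e_i
=\bigoplus_i\cP(w_i)_l\,e_i\qquad(0\leq l\leq r).$$
Outside $D$ the same formula holds for any local basis, with $w_i=0$. By
Lemma~\ref{eval}, the sections $e_i$ of $\cE_{w_i}$ define a morphism
$\bigoplus_i\cP(w_i)\to\cE$. It is invertible in the indices $0,\dots,r$, hence
invertible.
\end{proof}

\section{The stack of $r$-th roots}

We keep $X$, $D$ and $r$, and write $s$ for the canonical section of
$\cL=\cO_X(D)$.

\subsection{Definition}

\begin{defi}[\cite{C,AGV}]
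An object of $\fX=X_{(\cL,s,r)}$ over a scheme $S$ is a quadruple
$(f,\cM,t,\phi)$: a morphism $f:S\to X$, a line bundle $\cM$ on $S$, a section
$t$ of $\cM$, and an isomorphism $\phi:\cM^{r}\to f^*\cL$ with
$\phi(t^r)=f^*s$. Arrows over $S$, between objects with the same $f$, are the
isomorphisms of line bundles that respect $t$ and $\phi$.
\end{defi}

A vector bundle $\cV$ on $\fX$ assigns to each object $\xi$ over $S$ a vector
bundle $\cV_\xi$ on $S$, compatibly with pullback. Sections and morphisms are
defined in the same way, and we get a category $\Vect(\fX)$. Let $\pi:\fX\to X$
be the projection, so that $(\pi_*\cV)(U)=\Gamma(\pi^{-1}U,\cV)$ for $U$ open
in $X$. Bundles on $\fX$ and their morphisms glue along open covers of $X$,
because they do so on each $S$.

The bundles $\cM$ and their sections $t$ define a line bundle $\cN$ on $\fX$
with a section $u$. The maps $\phi$ identify $\cN^r$ with $\pi^*\cL$ and $u^r$
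with $\pi^*s$.

\subsection{Locally free sheaves on this stack}

\subsubsection{Local situation}

\begin{prop}\label{key}
Suppose that $X=\Spec R$ and that $\cL$ is trivial. Put
$\cA=\bigoplus_{b=0}^{r-1}\cN^b$.
\begin{enumerate}
\item[(i)] For $0\leq b<r$, the $R$-module $\Gamma(\fX,\cN^b)$ is free with
basis $u^b$.
\item[(ii)] Every vector bundle $\cV$ on $\fX$ is a direct summand of
$\cA^{\oplus m}$ for some $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Trivialize $\cL$. Then $s\in R$, and the isomorphism $\cN^r\simeq\cO_\fX$ makes
$\cA$ an algebra. Let $q:Y\to\fX$ be its relative spectrum. Over each object
$\xi$ of $\fX(S)$, the morphism $q$ is the finite locally free morphism of
schemes $\Spec_S\cA_\xi\to S$, and $q_*$ is computed there. In particular
$$q_*\cO_Y=\cA,\qquad q_*q^*\cV=\cA\otimes\cV .$$

An object of $Y$ over $S$ is a quadruple $(f,\cM,t,\phi)$ together with an
algebra map $\bigoplus_{b=0}^{r-1}\cM^b\to\cO_S$, that is, a linear form
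$e:\cM\to\cO_S$ with $e^{\otimes r}=\phi$. Such a form is invertible, since
$\phi$ is. So the object is uniquely isomorphic to one with $\cM=\cO_S$ and
$e=\phi=\mathrm{id}$. The data that remain are $f$ and a function $\tau=e(t)$
with $\tau^r=f^*s$. Therefore $Y$ is the affine scheme
$$Y=\Spec R[\tau]/(\tau^r-s).$$

(i) Taking sections of $q_*\cO_Y=\cA$ gives
$R[\tau]/(\tau^r-s)=\bigoplus_{b=0}^{r-1}\Gamma(\fX,\cN^b)$, with $\tau=u$. The
left side has basis $1,\tau,\dots,\tau^{r-1}$, and $\tau^b$ lies in the $b$-th
summand. It is therefore a basis of that summand.

(ii) Since $Y$ is affine, $q^*\cV$ is a direct summand of some
$\cO_Y^{\oplus m}$. Applying $q_*$ shows that $\cA\otimes\cV$ is a direct
summand of $\cA^{\oplus m}$. Finally $\cV$ is a direct summand of
$\cA\otimes\cV$, namely the term $b=0$.
\end{proof}

\subsubsection{Global situation}

We return to arbitrary $X$. For $\cV$ in $\Vect(\fX)$, put
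$$F(\cV)_l=\pi_*(\cN^{-l}\otimes\cV).$$
The transition maps are multiplication by $u$, and $j$ is the projection
formula for $\pi^*\cI=\cN^{-r}$. Condition \eqref{axiom} holds because
$u^r=\pi^*s$. Thus $F$ is an additive functor with values in parabolic sheaves,
and it commutes with restriction to open subsets of $X$.

\begin{cor}\label{powers}
The morphism $\cP(n)\to F(\cN^n)$ that sends $1$ to the section $1$ of
$F(\cN^n)_n=\pi_*\cO_\fX$ is an isomorphism.
\end{cor}

\begin{proof}
The morphism exists by Lemma~\ref{eval}. In the $r$ consecutive indices $n-b$,
$0\leq b<r$, it is the map $\cO_X\to\pi_*\cN^b$, $1\mapsto u^b$. This map is
invertible by Proposition~\ref{key}(i).
\end{proof}

\begin{thm}[Borne]\label{main}
For every scheme $X$, effective Cartier divisor $D$ and integer $r\geq1$, the
functor $F$ is an equivalence of tensor categories
$$\Vect(X_{(\cL,s,r)})\longrightarrow\Par_{\frac1r}(X,D).$$
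\end{thm}

\subsection{Proof}

We identify $F(\cN^n)$ with $\cP(n)$. A finite direct sum of morphisms is
invertible if and only if each of them is. Proposition~\ref{key}(ii) therefore
gives the following principle.

\begin{quote}
$(*)$ Let $\alpha_\cV$ be a natural transformation between additive functors of
$\cV$ with values in sheaves on $X$. Suppose that the functors and $\alpha$ are
defined over every open subset of $X$, compatibly with restriction. If
$\alpha_\cV$ is invertible whenever $\cV$ is a power of $\cN$, then it is
invertible for every vector bundle $\cV$.
\end{quote}

\subsubsection{$F$ is well defined}

By Proposition~\ref{key}(ii), $F(\cV)$ is locally a direct summand of a finite
sum of bundles $\cP(n)$. Its terms, and the cokernels in Definition~\ref{par},
are thus locally direct summands of vector bundles, on $X$ and on $D$
respectively. So $F(\cV)$ is a parabolic bundle.

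\subsubsection{Proof of the equivalence}

\emph{Full faithfulness.} Fix $\cW$ in $\Vect(\fX)$. The functor $F$ induces a
map
$$\pi_*\sHom(\cV,\cW)\longrightarrow\sHom(F(\cV),F(\cW)).$$
For $\cV=\cN^n$, Lemma~\ref{eval} identifies the target with
$F(\cW)_n=\pi_*(\cN^{-n}\otimes\cW)$, and the map becomes the direct image of
the usual isomorphism $\sHom(\cN^n,\cW)\simeq\cN^{-n}\otimes\cW$. By $(*)$ the
map is invertible for every $\cV$. Hence $F$ is fully faithful, over $X$ and
likewise over each open subset of $X$.

\medskip\noindent
\emph{Essential surjectivity.} Let $\cE$ be a parabolic bundle. By
Lemma~\ref{flag} there are an open cover $(U_i)$ of $X$ and isomorphisms
$\theta_i:F(\cV_i)\to\cE|_{U_i}$, where $\cV_i$ is a sum of powers of $\cN$ on
$\pi^{-1}U_i$. By full faithfulness, $\theta_k^{-1}\theta_i$ comes from a
unique isomorphism $\cV_i\to\cV_k$ over $U_i\cap U_k$, and these isomorphisms
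satisfy the cocycle condition. The $\cV_i$ then glue to a bundle $\cV$, and the
$\theta_i$ glue to an isomorphism $F(\cV)\to\cE$.

\subsubsection{Proof of the tensor property}

Multiplication of sections on $\fX$ gives bilinear maps
$$F(\cV)_a\times F(\cW)_b\longrightarrow F(\cV\otimes\cW)_{a+b},
\qquad (x,y)\mapsto xy,$$
which commute in each variable with the transition maps and with $j$. For every
parabolic sheaf $\cE$ we therefore have a map
\begin{align*}
\sHom(F(\cV\otimes\cW),\cE)&\longrightarrow\sHom(F(\cV),\HOM(F(\cW),\cE)),\\
g&\longmapsto\bigl(x\mapsto(y\mapsto g(xy))\bigr).
\end{align*}
For $\cV=\cN^n$, Lemma~\ref{eval} identifies the target with
$\sHom(F(\cW),\cE[n])$. The map then sends $g$ to the composite of $g[n]$ with
$$F(\cW)\longrightarrow F(\cN^n\otimes\cW)[n],\qquad y\mapsto 1\cdot y .$$
This last morphism is invertible: in index $b$ it comes from the cancellation
$\cN^{-b}\simeq\cN^{-b-n}\otimes\cN^n$. So our map is invertible for
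$\cV=\cN^n$, and by $(*)$ for every $\cV$.

Applied to all shifts of $\cE$, this says that $F(\cV\otimes\cW)$ has the
universal property \eqref{tensor}. We obtain a natural isomorphism
$$F(\cV)\otimes F(\cW)\longrightarrow F(\cV\otimes\cW),
\qquad x\otimes y\mapsto xy .$$
Moreover $F(\cO_\fX)$ is the unit object $\cP(0)$. The associativity,
commutativity and unit constraints on parabolic bundles are determined by
$$(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z),\qquad
x\otimes y\mapsto y\otimes x,\qquad 1\otimes x\mapsto x .$$
The constraints of $\Vect(\fX)$ act on products of sections by the same
formulas, so $F$ respects them. This proves Theorem~\ref{main}.\qed

\section{Degrees}

In this section $X$ is a smooth projective variety of dimension $d\geq1$ over
an algebraically closed field in which $r$ is invertible, and $D$ is smooth. We
fix a very ample line bundle $\cO(1)$ and put $h=c_1(\cO(1))$.

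\subsection{Definitions}

\subsubsection{Parabolic degree}

\begin{defi}[\cite{MY,B1}]
The \emph{parabolic degree} $\deg_{par}\cE$ of a parabolic bundle $\cE$ of rank
$\rho$ is $(d-1)!$ times the coefficient of $m^{d-1}$ in
$$\frac1r\sum_{l=1}^{r}
\Bigl(\chi\bigl(X,\cE_l\otimes\cO(m)\bigr)
-\rho\,\chi\bigl(X,\cP(0)_l\otimes\cO(m)\bigr)\Bigr).$$
\end{defi}

For a vector bundle $E$ on $X$, put $\deg E=\int_Xc_1(E)\,h^{d-1}$. If $E$ and
$E'$ have the same rank, the Hirzebruch--Riemann--Roch formula on $X$
\cite[Corollary~15.2.1]{F} gives
\begin{equation}\label{hrr}
\chi(X,E(m))-\chi(X,E'(m))=(\deg E-\deg E')\frac{m^{d-1}}{(d-1)!}
+\text{lower terms}.
\end{equation}

\subsubsection{Degree on the stack}

For $\cV$ in $\Vect(\fX)$, put $\deg_\fX\cV=\int_\fX c_1(\cV)\,\pi^*h^{d-1}$,
in the rational intersection theory of Deligne--Mumford stacks \cite{G,V}. We
use the following standard properties. One has $c_1(\cV)=c_1(\det\cV)$, and
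$c_1$ is additive on line bundles and commutes with pullback. One also has
$\int_\fX\pi^*\gamma=\int_X\gamma$, by the projection formula for the proper
birational morphism $\pi$.

\subsubsection{Comparison of the two notions}

\begin{thm}[Borne]\label{degree}
For every vector bundle $\cV$ on $\fX$, one has
$\deg_{par}F(\cV)=\deg_\fX\cV$.
\end{thm}

\subsection{Proof}

Let $\rho$ be the rank of $\cV$, and put $\cE=F(\cV)$.

\begin{lem}\label{det}
There is an isomorphism
$(\det\cV)^{r}\simeq\pi^*\bigotimes_{b=0}^{r-1}\det\cE_{-b}$.
\end{lem}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{flag}, we can cover $X$ by affine open
sets over which $\cL$ is trivial and $\cV\simeq\bigoplus_{i=1}^\rho\cN^{w_i}$.
In particular each $\cE_l$ has rank $\rho$. Put
$$\cK=(\det\cV)^r\otimes\pi^*\bigotimes_{b=0}^{r-1}(\det\cE_{-b})^{-1},
\qquad c=\rho\,\frac{r(r-1)}2 .$$
The determinants of the adjunction maps $\pi^*\cE_{-b}\to\cN^b\otimes\cV$, for
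$0\leq b<r$, multiply to a global section $\delta$ of $\cN^c\otimes\cK$.

Over an open set of the cover, Proposition~\ref{key}(i) shows that the $b$-th
adjunction map is diagonal. Its $i$-th entry is $u^k:\cO_\fX\to\cN^k$, where
$k$ is the remainder of $b+w_i$ modulo $r$. As $b$ runs through $0,\dots,r-1$,
so does $k$. Hence $\delta=u^c\kappa$ over this open set, for a trivialization
$\kappa$ of $\cK$.

Multiplication by $u^c$ on sections of $\cK$ is a composite of transition maps
of $F(\cK)$, so it is injective by Lemma~\ref{flag}. The local trivializations
$\kappa$ therefore agree on overlaps, and $\cK$ is trivial.
\end{proof}

For $1\leq l\leq r$ we have $\cP(0)_l=\cI$ and
$\cE_l\simeq\cI\otimes\cE_{l-r}$. Using \eqref{hrr} and then Lemma~\ref{det},
we find
$$\deg_{par}\cE=\frac1r\sum_{l=1}^r(\deg\cE_l-\rho\deg\cI)
=\frac1r\sum_{b=0}^{r-1}\deg\cE_{-b}=\deg_\fX\cV .$$
This proves Theorem~\ref{degree}.\qed

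\end{document}
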